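\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rd}{{\rm d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Yc}{Y_{\rm curl}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
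\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The curl--Yamabe constant does not characterize the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions $n\equiv3\pmod4$, $n>3$, Wang and Zhang proved that the curl--Yamabe constant of a closed manifold which is not locally conformally flat is smaller than that of the round sphere, and is therefore attained. They asked whether the strict inequality holds for every manifold not conformal to the sphere. We show that the answer is negative in each of these dimensions: there are infinitely many closed locally conformally flat manifolds with $\Yc(M,[g])=\Yc(\Sp^n)$ on which no minimizer exists. The examples are connected sums of copies of $\Sigma\times\Sp^{\frac{n-1}2}$ and $\Sp^1\times\Sp^{n-1}$, where $\Sigma$ is a random cover of an arithmetic hyperbolic manifold. The proof combines a stability estimate for the sharp curl--Sobolev inequality with the vanishing of the flux of an exact form through $\Sigma$.
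\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\equiv3\pmod4$. On a closed connected oriented Riemannian manifold $(M^n,g)$, the operator $\curl=*\rd$ acts on forms of degree $\frac{n-1}2$. Wang and Zhang \cite{WZ26b,WZ26c} introduced the conformal invariant
\begin{equation}\label{eq:Y}
\Yc(M,[g])=\inf_{\int\la\curl\alpha,\alpha\ra>0}J(\alpha),\qquad
J(\alpha)=\frac{\big(\int_M\abs{\curl\alpha}^{\frac{2n}{n+1}}\big)^{\frac{n+1}n}}{\int_M\la\curl\alpha,\alpha\ra}.
\end{equation}
Its minimizers give solutions of the curl--Yamabe equation
\begin{equation}\label{eq:EL}
\curl\alpha=\tfrac{n+1}2\abs{\alpha}^{\frac2{n-1}}\alpha .
\end{equation}
They proved that
\begin{equation}\label{eq:Aubin}
0<\Yc(M,[g])\le\Yc(\Sp^n)=\tfrac{n+1}2\,\omega_n^{1/n},\qquad \omega_n=\Vol(\Sp^n),
\end{equation}
that a minimizer exists when the second inequality is strict, and that it is strict if $n>3$ and $g$ is not locally conformally flat. The following question is posed in \cite{WZ26b} as the remaining issue in this problem.

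\medskip
\noindent{\bf Question.} {\it Is the round sphere the only conformal manifold for which equality holds in \eqref{eq:Aubin}?}
\medskip

For $n>3$ only the locally conformally flat case is left. Our main result answers the question in all these dimensions.

\begin{theorem}\label{thm:1}
Let $n\equiv3\pmod4$ and $n>3$. There are infinitely many pairwise non-homeomorphic closed orientable locally conformally flat manifolds $(M^n,g)$ such that, for either orientation,
\begin{equation}\label{eq:equal}
\Yc(M,[g])=\Yc(\Sp^n)\quad\text{and the infimum \eqref{eq:Y} is not attained.}
\end{equation}
\end{theorem}

Theorem~\ref{thm:1} follows from an analytic criterion and a construction of hyperbolic manifolds. Write $n=2k+1$. For a closed oriented hyperbolic manifold $\Sigma=\Lambda\backslash\Hy^{k+1}$, let $\lambda_1(\Sigma)$ be the first positive eigenvalue of the Laplacian on functions, and put
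\[
s(\Sigma)=\sup_{x\in\Hy^{k+1}}\ \sum_{\gamma\in\Lambda\setminus\{1\}}e^{-\frac n2d(x,\gamma x)} .
\]
The series converges because $\frac n2>k$.

\begin{theorem}\label{thm:2}
Let $k\ge3$ be odd. There is $s_*>0$ with the following property. Suppose that $s(\Sigma_0)\le s_*$, and that $\Sigma_i\to\Sigma_0$ are connected finite covers with
\begin{equation}\label{eq:hyp}
\inf_i\lambda_1(\Sigma_i)>0,\qquad s(\Sigma_i)\Vol(\Sigma_i)^{\frac k{k+1}}\to0 .
\end{equation}
Then for all large $i$, some connected sum $M_i$ of copies of $\Sigma_i\times\Sp^k$ and of $\Sp^1\times\Sp^{n-1}$ has a locally conformally flat metric satisfying \eqref{eq:equal} for either orientation.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $k\ge3$, $0<\theta<1$ and $s_*>0$. There are a closed oriented hyperbolic $(k+1)$-manifold $\Sigma_0$ with $s(\Sigma_0)\le s_*$ and connected finite covers $\Sigma_i\to\Sigma_0$ such that
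\[
\Vol(\Sigma_i)\to\infty,\qquad\inf_i\lambda_1(\Sigma_i)>0,\qquad s(\Sigma_i)\le\Vol(\Sigma_i)^{-\theta}.
\]
\end{theorem}

Let $\lambda_1^+$ denote the first positive eigenvalue of $\curl$. Its minimization in a conformal class, and that of the corresponding Hodge eigenvalue, were studied in \cite{Jam07,EGP23,WZ26a,WZ26b}.

\begin{corollary}\label{cor}
Let $(M,g)$ be as in Theorem~\ref{thm:1}.
\begin{enumerate}
\item Every $\tilde g\in[g]$ satisfies $\lambda_1^+(\tilde g)\Vol(\tilde g)^{1/n}>\frac{n+1}2\omega_n^{1/n}$, and this bound is optimal.
\item If $g_j\to g$ and $g_j$ is not locally conformally flat, then $J_{g_j}$ has a minimizer $\alpha_j$, but the normalized forms $\rd\alpha_j$ have no convergent subsequence in $L^{\frac{2n}{n+1}}$.
\end{enumerate}
\end{corollary}

In the classical Yamabe problem, the comparison with the sphere has a local part, due to Aubin \cite{Aub76}, and a global part, due to Schoen \cite{Sch84}, which covers the locally conformally flat case. The work \cite{WZ26c} carries out the local part for the curl operator. Theorem~\ref{thm:1} shows that the counterpart of Schoen's theorem is false, and that the hypothesis on the Weyl tensor in \cite[Theorem~1.3]{WZ26c} cannot be removed in any dimension. It does not exclude solutions of \eqref{eq:EL} of higher energy, and we do not decide whether these always exist. Our examples are Kleinian, with limit sets containing $k$-spheres. By \cite{SY88} their conformal classes contain no metric of positive scalar curvature, and we leave the question open for such classes.

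The mechanism behind Theorem~\ref{thm:2} is as follows. A spherical minimizer placed on $M_i$ can lower its energy by interacting with its images under the fundamental group, but only by $O(s(\Sigma_i))$. On the other hand, it has nonzero flux through the universal cover of some copy of $\Sigma_i$, while $\rd\alpha$ has zero flux through $\Sigma_i$. Cancelling this flux costs at least a multiple of $\Vol(\Sigma_i)^{-k/(k+1)}$. To compare the two effects we use a stability estimate on the sphere of the type found in \cite{BE91,FZ22}. Stability for $J$ was first studied in \cite{WZ26a}; we prove the version that we need.

For $n=7$, the congruence covers studied by Murillo \cite{Mur19} already satisfy \eqref{eq:hyp}; see Remark~\ref{rem:7}. The proof of Theorem~\ref{thm:3} uses Millson's disjoint hyperplanes \cite{Mil76}, equidistribution of Hecke points, and random homomorphisms to ${\rm SL}_2(\mathbb F_P)$, which were used in \cite{GHSSV09} to produce graphs of large girth. The spectral gap is obtained by the trace method, as in \cite{BrS87,SX91}.

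\smallskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:2} collects facts on helicity and on the spherical minimizers, and proves a Poincar\'e inequality. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:3} and~\ref{sec:4}, which are independent of each other. Section~\ref{sec:5} deduces Theorem~\ref{thm:1} and Corollary~\ref{cor}. The stability estimate is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:2}

Except in Section~\ref{sec:4}, $k\ge3$ is odd and
\[
n=2k+1,\qquad q=\frac n{k+1}\in(1,2),\qquad p=\frac nk,\qquad Y_0=(k+1)\omega_n^{1/n}.
\]

\subsection{Helicity}
The exponents $p$ and $q$ are conjugate. The $L^p$ norm of $k$-forms and the $L^q$ norm of $(k+1)$-forms are conformally invariant. For exact $(k+1)$-forms $B,B'\in L^q$ on a closed oriented manifold, put
\[
\cH(B,B')=\int A\w B',\qquad\cH(B)=\cH(B,B),
\]
where $A\in L^p$ is any primitive of $B$. This bilinear form is symmetric and bounded on $L^q$ \cite[Section~3.1]{WZ26c}, and $J(A)=\norm B_q^2/\cH(B)$. As $k$ is odd, $A\w A=0$. Hence for Lipschitz functions $\chi,\chi'$,
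\begin{equation}\label{eq:loc}
\chi A\w\rd(\chi'A)=\chi\chi'\,A\w\rd A .
\end{equation}

\subsection{The spherical minimizers}
For an exact form $B\in L^q(\Sp^n)$ let $\cD(B)=\norm B_q^2-Y_0\cH(B)$. By \cite[Theorem~1.1]{WZ26b}, $\cD(B)\ge0$, and the nonzero forms with $\cD(B)=0$ are the pull-backs of $\rd\xi$ under orientation-preserving conformal maps, where $\xi$ is a positive Killing $k$-form. We call these forms \emph{bubbles}.

The forms $\rd\xi$ are the restrictions of the constant self-dual $(k+1)$-forms $\Xi$ on $\R^{n+1}$, suitably oriented. For $\abs z\le1$ let
\[
I_z:\Sp^n\setminus\{z\}\to\R^{n+1},\quad I_z(x)=\frac{x-z}{\abs{x-z}^2},\qquad U_{z,\Xi}=I_z^*\Xi .
\]
Up to rotations, the orientation-preserving conformal maps of $\Sp^n$ are $-z+(1-\abs z^2)I_z$ with $\abs z<1$. So the bubbles are the forms $\lambda U_{z,\Xi}$ with $\lambda>0$, $\abs z<1$ and $\abs\Xi=\sqrt2$. The restriction of such a $\Xi$ to any hyperplane has length one, and therefore
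\begin{equation}\label{eq:length}
\abs{U_{z,\Xi}}(x)=\abs{x-z}^{-(n+1)}\qquad(\abs z\le1).
\end{equation}

Set $\fm(U,\beta)=\min\{\abs\beta^q,\abs U^{q-2}\abs\beta^2\}$. This equals $\abs\beta^q$ where $\abs\beta\ge\abs U$. Using H\"older's inequality for the second estimate, we have
\begin{equation}\label{eq:m}
\abs{U+\beta}^q\le2^q\big(\abs U^q+\fm(U,\beta)\big),\qquad
\int\abs\beta^q\le\int\fm+\Big(\int\fm\Big)^{\frac q2}\Big(\int\abs U^q\Big)^{1-\frac q2}.
\end{equation}

\begin{proposition}\label{prop:stab}
There is $C=C(n)$ such that for every exact $B$ on $\Sp^n$ with $\frac12\le\norm B_q\le2$, some bubble $U$ satisfies $\int_{\Sp^n}\fm(U,B-U)\le C\,\cD(B)$.
\end{proposition}

This is proved in Appendix~\ref{app}. Next we choose finitely many discs whose fluxes detect all bubbles, including the degenerate ones with $\abs z=1$.

\begin{lemma}\label{lem:discs}
There are finitely many disjoint closed round balls $E_a\subset\Sp^n$ and closed round $(k+1)$-discs $C_a\subset\operatorname{int}E_a$ with the following property. If $\abs z\le1$ and $\Xi$ is self-dual or anti-self-dual with $\abs\Xi=\sqrt2$, then for some $a$ we have $z\notin E_a$ and $\int_{C_a}U_{z,\Xi}\ne0$.
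\end{lemma}
\begin{proof}
Take disjoint closed balls in $\R^n$, one for each coordinate $(k+1)$-plane, and inside each ball a flat disc parallel to that plane. Scale by $\epsilon$, and place this configuration in stereographic charts centered at two antipodal points. One of the two points has distance at least $1$ from $z$. Near it the forms $U_{z,\Xi}$ are uniformly bounded in $C^1$, and by \eqref{eq:length} some component at this point has absolute value at least $c(n)>0$. The integral over the corresponding disc has absolute value at least $c\epsilon^{k+1}-C\epsilon^{k+2}$, which is positive for small $\epsilon$.
\end{proof}

\subsection{A Poincar\'e inequality outside convex sets}

\begin{lemma}\label{lem:Poinc}
Let $\Sigma$ be a closed hyperbolic $(k+1)$-manifold with Cheeger constant at least $h>0$, and let $L=4+2/h$. Let $K\subset\Sigma$ be the image of finitely many compact convex sets in $\Hy^{k+1}$ whose open $L$-neighborhoods embed disjointly in $\Sigma$. Put $r=d(\cdot,K)$, with $r=\infty$ if $K=\emptyset$. If $f\in W^{1,q}(\Sigma)$ has median zero, then
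\[
\int_{\{r>1\}}\abs f^q\le C(h,k)\int_{\{r>1\}}\abs{\rd f}^q .
\]
\end{lemma}
\begin{proof}
Let $u=(f^\pm)^q$. On $\{1\le r<L\}$ the function $r$ is locally $C^{1,1}$, and convexity gives $\operatorname{div}\nabla r\ge k\tanh r\ge2$. The integral of $\operatorname{div}\big(u(1-r/L)^+\nabla r\big)$ over $\{r>1\}$ is nonpositive. Hence
\[
\int_{\{1<r<2\}}u\le\int_{\{r>1\}}\abs{\rd u}+\frac1L\int_{\{r>1\}}u .
\]
The function $u\min\{(r-1)^+,1\}$ vanishes on at least half of the volume, so
\[
h\int_{\{r\ge2\}}u\le\int_{\{r>1\}}\abs{\rd u}+\int_{\{1<r<2\}}u .
\]
Since $(1+1/h)/L\le\frac12$, these inequalities give $\int_{\{r>1\}}u\le C\int_{\{r>1\}}\abs{\rd u}$. Now apply H\"older's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:3}

Write $\Sigma_i=\Lambda_i\backslash\Hy^{k+1}$, $s_i=s(\Sigma_i)$ and $V_i=\Vol(\Sigma_i)$. As $s_i\to0$, the injectivity radius of $\Sigma_i$ tends to infinity. By Buser's inequality \cite{Bus82}, the Cheeger constants of the $\Sigma_i$ have a positive lower bound. Constants are independent of $i$, and $i$ is always large. We regard $\Hy^{n+1}$ as the unit ball, and put $d_\gamma=d(0,\gamma0)$ for a M\"obius transformation $\gamma$ of $\Sp^n$.

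\subsection{The manifolds}
Let $E_a,C_a$ be as in Lemma~\ref{lem:discs}, and let $S_a=\partial C_a$. Fix the standard conformal identification
\[
\Sp^n\setminus S_a=\Hy^{k+1}\times\Sp^k .
\]
The round metric is $w^2$ times the product metric, where $w(x,y)$ is comparable to $e^{-d(o,x)}$ for a fixed $o\in\Hy^{k+1}$. We identify the first factor with the totally geodesic subspace of $\Hy^{n+1}$ bounded by $S_a$. The first projection is then the boundary value of the orthogonal projection onto this subspace.

The slices $\Hy^{k+1}\times\{y\}$ are the round discs bounded by $S_a$, and $C_a$ is one of them. Let $\sigma_a$ be the pull-back of a smooth $k$-form on $\Sp^k$ of integral one, supported so close to this slice that $\overline{\operatorname{supp}\sigma_a}\subset\operatorname{int}E_a$. Then $\sigma_a\in L^1(\Sp^n)$. By the theorems of Fubini and Stokes,
\begin{equation}\label{eq:flux}
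\int_{\Sp^n}U\w\sigma_a=\pm\int_{C_a}U\qquad\text{for all smooth closed $(k+1)$-forms $U$ on $E_a$.}
\end{equation}

Let $\Lambda^a$ be a copy of $\Lambda_0$ acting on the first factor of $\Sp^n\setminus S_a$. It acts by M\"obius transformations. The ball $D_a=\overline{\Sp^n\setminus E_a}$ is compact in $\Hy^{k+1}\times\Sp^k$, so
\[
\vartheta(\gamma):=\max_{D_a}\abs{\gamma'}\le C(n)\,e^{-d(o,\gamma o)},\qquad\gamma\in\Lambda^a .
\]
We choose $s_*$ so small that the balls $\gamma D_a$, $\gamma\in\Lambda^a$, are disjoint, that $D_a$ does not project onto $\Sigma_0$, and that
\[
\Theta:=\sum_a\sum_{\gamma\in\Lambda^a\setminus\{1\}}\vartheta(\gamma)^{n/2}<1 .
\]

By Klein's combination theorem \cite{Mas88}, the groups $\Lambda^a$ generate their free product $\Gamma_0$, and $\Gamma_0$ is discrete. Call the $\Gamma_0$-translates of $Z=\bigcap_aD_a$ \emph{hubs}, and those of
\[
P_a=(\Sp^n\setminus S_a)\setminus\bigcup_{\gamma\in\Lambda^a}\operatorname{int}\gamma D_a
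\]
\emph{pieces}. They are glued along round spheres in the pattern of a tree. Their union $\Omega$ is a domain on which $\Gamma_0$ acts freely, properly discontinuously and cocompactly. The quotient $M_0=\Gamma_0\backslash\Omega$ is a locally conformally flat connected sum of copies of $\Sigma_0\times\Sp^k$. Fix a metric $g$ in its conformal class and lift it to all covers. We also speak of hubs and pieces in these covers.

Let $\gamma=\gamma_1\cdots\gamma_l$ be a reduced word in the free product. Nontrivial elements of $\Lambda^a$ map $D_a$ into $E_a$, which lies in $D_{a'}$ for $a'\neq a$. The chain rule at a point $x\in Z$ therefore gives
\begin{equation}\label{eq:pingpong}
e^{-d_\gamma}\le\abs{\gamma'(x)}\le\vartheta(\gamma_1)\cdots\vartheta(\gamma_l).
\end{equation}
In particular $\sum_{\gamma\in\Gamma_0}e^{-nd_\gamma/2}<\infty$.

Map $\Gamma_0$ to $\Lambda_0$ by the identity on each factor. The preimage of $\Lambda_i$ defines a finite cover of $M_0$ in which every piece is $\Sigma_i\times\Sp^k$ with some balls removed. Consider the incidence graph of its hubs and pieces. Choose $l_i\ge i$ with $\Theta^{l_i}\le s_i$, and a finite connected cover of this graph with girth greater than $2l_i$. Let $M_i=\Gamma_i\backslash\Omega$ be the corresponding cover of $M_0$. It is a connected sum of copies of $\Sigma_i\times\Sp^k$ and $\Sp^1\times\Sp^{n-1}$.

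\begin{lemma}\label{lem:group}
The following hold, and remain true if each $\Gamma_i$ is replaced by a conjugate in $\Gamma_0$.
\begin{enumerate}
\item $\sum_{\gamma\in\Gamma_i\setminus\{1\}}e^{-nd_\gamma/2}\le Cs_i$.
\item Any two given distinct pieces of $\Omega$ have distinct images in $M_i$ for large $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A reduced word $\gamma_1\cdots\gamma_l\in\Gamma_i$ gives a closed path of length $2l$ in the incidence graph of $M_i$. If $l\le l_i$, this path backtracks at a piece. This means that some $\gamma_j$ lies in a conjugate of $\Lambda_i$ in its factor, determined by $\gamma_1,\dots,\gamma_{j-1}$. By \eqref{eq:pingpong}, the sum in (1) is at most $\sum_ll\,\Theta^{l-1}Cs_i+\sum_{l>l_i}\Theta^l\le Cs_i$.

For (2), consider the path in the tree joining the two pieces. For large $i$ its image does not backtrack, because the injectivity radius of $\Sigma_i$ tends to infinity, and it is shorter than the girth.
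\end{proof}

For each $a$, choose a small closed ball in $\Sigma_0$ which misses the projection of $D_a$, and a smooth $(k+1)$-form of integral one supported in it. We call the product of this ball with $\Sp^k$, and each of its lifts to a cover of $M_0$, a \emph{tube}. Each tube $\nu$ carries the pull-back $\varphi_\nu$ of the chosen form, and $\varphi_\nu$ is closed.

\subsection{A fundamental domain}
Since $\Hy^{n+1}$ is contractible, there is a smooth $\Gamma_0$-equivariant map $\iota:\Omega\to\Hy^{n+1}$ which is constant on every tube. It is proper, and Lipschitz with respect to $g$.

For $\gamma\in\Gamma_i\setminus\{1\}$, let $\pi_\gamma:\Hy^{n+1}\to\R$ be the orthogonal projection onto the geodesic through $0$ and $\gamma0$, parametrized so that $\pi_\gamma(0)=0$ and $\pi_\gamma(\gamma0)=d_\gamma$. Put
\[
\tau=\inf_{\gamma\in\Gamma_i\setminus\{1\}}\big(\tfrac12d_\gamma-\pi_\gamma\big),\qquad\Omega_t=\{\tau\circ\iota\ge t\}\subset\Omega .
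\]
The function $\tau$ is $1$-Lipschitz and the sets $\{\tau\ge t\}$ are convex. The set $\{\tau>0\}$ lies in the open Dirichlet domain of $\Gamma_i$, so its translates are disjoint. Thus $\bar\tau=\max_{\gamma\in\Gamma_i}(\tau\circ\gamma)^+$ is invariant and $1$-Lipschitz, and $\rho=\bar\tau\circ\iota$ is a uniformly Lipschitz function on $M_i$. For $t>0$ the set $\Omega_t$ is compact and projects bijectively onto $\{\rho\ge t\}$. We identify these two sets. For fixed $t$, any compact subset of $\Omega$ lies in $\Omega_t$ for large $i$, since $\tau(0)\to\infty$ by Lemma~\ref{lem:group}(1).

\begin{lemma}\label{lem:tail}
The round volume of $\Omega\setminus\Omega_t$ is at most $Ce^{nt}s_i$. Moreover, the lift to $\Omega$ of any smooth $k$-form on $M_0$ is integrable in the round metric.
\end{lemma}
\begin{proof}
Let $F\subset\Omega$ be compact with $\Gamma_0F=\Omega$. The orbit $\Gamma_00$ does not accumulate on $F$. Hence for $x\in F$ and $\gamma\in\Gamma_0$,
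\[
\abs{\gamma'(x)}=\frac{1-\abs{\gamma^{-1}0}^2}{\abs{x-\gamma^{-1}0}^2}\le Ce^{-d_\gamma},\qquad
\abs{\gamma x-\gamma0}^2=\abs{\gamma'(x)}\abs{\gamma'(0)}\le Ce^{-2d_\gamma}.
\]
By the first estimate, a lifted $k$-form has $L^1$ norm at most $Ce^{-(k+1)d_\gamma}$ on $\gamma F$, and this is summable. By the second, $\abs{y-\iota(y)}\le Ce^{-d(0,\iota(y))}$ for all $y\in\Omega$. So the preimage under $\iota$ of the half-space $\{\pi_\gamma>\frac12d_\gamma-t\}$ has Euclidean diameter at most $Ce^{t-d_\gamma/2}$. Now sum over $\gamma\in\Gamma_i\setminus\{1\}$ and use Lemma~\ref{lem:group}(1).
\end{proof}

\subsection{A choice of potential}

\begin{lemma}\label{lem:pot}
Every continuous exact $(k+1)$-form $B$ on $M_i$ can be written as
\[
B=\rd A+\phi,\qquad\phi=\sum_\nu c_\nu\varphi_\nu,
\]
where $A\in L^r$ for all $r<\infty$, the numbers $c_\nu$ sum to zero over the tubes of each piece, and $e=\abs A+\abs\phi+\abs B$ satisfies
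\begin{equation}\label{eq:pot}
\norm e_q\le C\norm B_q,\qquad\norm e_{L^q(\rho<t)}\le C\norm B_{L^q(\rho<t+C)}\quad\text{for all }t>0 .
\end{equation}
\end{lemma}
\begin{proof}
We use the standard $L^r$ bounds, $1<r<\infty$, for primitives on a fixed compact manifold with boundary, with or without compact support; see \cite{IL93,ISS99}. Call a form \emph{local} if its $L^q$ norm on each unit ball is at most $C$ times that of $B$ on a concentric ball of bounded radius. Local forms satisfy both estimates in \eqref{eq:pot}.

\emph{Step 1.} A collar neighborhood of a hub has no cohomology in degree $k+1$. Take a primitive of $B$ on each such neighborhood and cut it off. After subtracting the differential of the resulting local form, $B$ becomes a sum of closed local forms $B_v$, each supported in the interior of one piece $v$. Extend $B_v$ by zero to $\Sigma_i\times\Sp^k$. It is exact there, since it is exact on the piece and removing balls does not change $H^{k+1}$.

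\emph{Step 2.} Let $\sigma$ be the form on $\Sp^k$ which defines the form $\sigma_a$ belonging to this piece. Define a chain map $\Pi$ on forms on $\Sp^k$ as the mean value in degree $0$, as $\eta\mapsto(\int\eta)\sigma$ in degree $k$, and as zero otherwise. With $G$ the Green operator of $\Sp^k$, the operator $T=\rd^*G(1-\Pi)$ is bounded on $L^r$ and satisfies $\rd T+T\rd=1-\Pi$. Applying it along the fibers of $\Sigma_i\times\Sp^k$, with the usual sign convention, gives $B_v=\rd(TB_v)+\Pi B_v$. As $B_v$ is exact, the K\"unneth formula yields
\[
\Pi B_v=\phi_v+\rd f_v\w\sigma,
\]
where $\phi_v$ is a top-degree form on $\Sigma_i$ with integral zero and $f_v$ is a function on $\Sigma_i$. The forms $TB_v$, $\phi_v$ and $\rd f_v$ are local. We normalize $f_v$ to have median zero.

\emph{Step 3.} Take a partition of unity $(\psi_\nu)$ on $\Sigma_i$, indexed by the tubes of $v$, which comes from the $\Lambda_0$-translates of one compactly supported function on $\Hy^{k+1}$. Put $c_\nu=\int\psi_\nu\phi_v$, so that $\sum c_\nu=0$. The form $\psi_\nu\phi_v-c_\nu\varphi_\nu$ has integral zero, and hence has a primitive supported in a ball of fixed radius. Summing, we obtain a local form $A_v$ on $\Sigma_i\times\Sp^k$ with
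\[
B_v=\rd(A_v+f_v\sigma)+\sum c_\nu\varphi_\nu .
\]
The forms $B_v$, $\sigma$ and $\varphi_\nu$ vanish on a fixed neighborhood of each removed ball, so $A_v$ is closed there. Subtracting the differential of a cut-off primitive, we make $A_v$ vanish near these balls, and it remains local. Then $A_v+f_v\sigma$ extends by zero to $M_i$. Let $A$ be the sum of these forms and the form from Step~1.

\emph{Step 4.} It remains to estimate $f_v\sigma$. The first bound in \eqref{eq:pot} follows from Lemma~\ref{lem:Poinc} with $K=\emptyset$. For the second, a lift of $v$ identifies the universal cover of $\Sigma_i$ with a totally geodesic subspace $H_v\subset\Hy^{n+1}$. So $\bar\tau$ defines a function on $\Sigma_i$, and by cocompactness $\abs{\rho(x,y)-\bar\tau(x)}\le C$ on $v$. For $t\ge L$, the set $K=\{\bar\tau\ge t+1\}\subset\Sigma_i$ is the image of the convex sets $H_v\cap\gamma\{\tau\ge t+1\}$, $\gamma\in\Gamma_i$. These are permuted freely by the stabilizer of $H_v$ in $\Gamma_i$, and their $L$-neighborhoods lie in the disjoint sets $\gamma\{\tau>0\}$. Thus Lemma~\ref{lem:Poinc} applies and gives
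\[
\int_{\{\bar\tau<t\}}\abs{f_v}^q\le C\int_{\{\bar\tau<t+1\}}\abs{\rd f_v}^q .
\]
Since $\rd f_v$ is local, summing over $v$ completes the proof.
\end{proof}

\subsection{Transplantation to the sphere}
With $A$ and $\phi$ as above, put $\fh=A\w\rd A+2A\w\phi$. Lift a finite cover of $M_0$ by coordinate balls to a cover $(O_j)$ of $M_i$. Let $e_j$ be the $L^q$ norm of $e$ on the union of $O_j$ and the tubes which meet it.

\begin{lemma}\label{lem:trans}
We have $\cH(B)=\int_{M_i}\fh$. For every Lipschitz function $\zeta$ on $M_i$,
\begin{equation}\label{eq:hloc}
\Big\lvert\int_{M_i}\zeta\,\fh\Big\rvert\le C\norm\zeta_{C^{0,1}}\sum_{j:\ \zeta|_{O_j}\ne0}e_j^2 .
\end{equation}
Let $\chi$ be a Lipschitz function on $\Omega$, constant on each tube, whose support is compact and injects into $M_i$. Then $B_\chi=\chi B+\rd\chi\w A$ is an exact form on $\Sp^n$, and $\cH(B_\chi)=\int\chi^2\fh$.
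\end{lemma}
\begin{proof}
On each piece, $\phi$ has a primitive pulled back from $\Sigma_i$. We modify it near the removed balls as in Step~3 and extend it by zero. Its product with $\phi$ vanishes for reasons of degree. Hence $\cH(\phi)=0$, and $\cH(B)=\int\fh$.

Let $\sum\psi_j^2=1$ be a partition of unity subordinate to $(O_j)$ and lifted from $M_0$. By \eqref{eq:loc} and the boundedness of $\cH$ on $M_0$,
\[
\Big\lvert\int\zeta\psi_j^2A\w\rd A\Big\rvert\le C\norm{\rd(\zeta\psi_jA)}_q\norm{\rd(\psi_jA)}_q\le C\norm\zeta_{C^{0,1}}e_j^2 .
\]
Since $\abs\phi\le Ce_j$ on $O_j$, we obtain \eqref{eq:hloc}.

Finally, $B_\chi=\rd(\chi A)+\chi\phi$, and $\chi\phi$ is a finite linear combination of the closed forms $\varphi_\nu$ on $\Sp^n$. By \eqref{eq:loc} it suffices to show that $\cH(\varphi_\nu,\varphi_{\nu'})=0$ on $\Sp^n$ for all $\nu,\nu'$. Tubes in different pieces are separated by a round sphere, and then $\varphi_\nu$ has a primitive which vanishes on $\nu'$. For tubes in the same piece, extend both forms to the closed ball by the orthogonal projection onto $H_v$, which is smooth in the Klein model. By Stokes' theorem, $\cH(\varphi_\nu,\varphi_{\nu'})$ is the integral of the product of these extensions. This product is zero because $\dim H_v=k+1$.
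\end{proof}

\begin{lemma}\label{lem:conc}
Let $B_i$ be continuous exact forms on $M_i$ with $\norm{B_i}_q=1$ and $Y_0\cH(B_i)\ge1$. After passing to a subsequence and conjugating each $\Gamma_i$ in $\Gamma_0$, for every $\eta>0$ there is a compact set $F\subset\Omega$ with $\liminf_i\int_F\abs{B_i}^q\ge1-\eta$.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. By \eqref{eq:pot}, $\sum e_j^q\le C$. So at most $C\eta^{-q}$ of the balls $O_j$ have $e_j>\eta$. Along a subsequence, their images under $\iota$ in $\Gamma_i\backslash\Hy^{n+1}$ lie in a fixed number of balls of fixed radius, centered at points of the orbit $\Gamma_00$, whose mutual distances tend to infinity. By Lemma~\ref{lem:group}(1), the injectivity radius at these centers tends to infinity.

Composing radial cut-off functions with $\iota$, we get functions $0\le\chi_l\le1$ as in Lemma~\ref{lem:trans}. They have disjoint supports of bounded diameter, $\abs{\rd\chi_l}\le\eta$, and $\sum_l\chi_l^2=1$ on every $O_j$ with $e_j>\eta$. Let $m_l=\int\chi_l^q\abs{B_i}^q$, and let $a_l$ be the $L^q$ norm of $A$ on $\operatorname{supp}\chi_l$. Then $\sum m_l\le1$ and $\sum a_l^2\le C$. Lemma~\ref{lem:trans} and the sharp inequality on $\Sp^n$ give
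\[
1\le Y_0\int\fh\le\sum_l\big(m_l^{1/q}+\eta a_l\big)^2+C\eta^{2-q}\le\max_lm_l^{1/n}+C\eta^{2-q}.
\]
So a set of bounded diameter carries all but $C\eta^{2-q}$ of the measure $\abs{B_i}^q$. Let $\eta\to0$ and take a diagonal subsequence. The sets obtained for different small $\eta$ intersect, as each carries more than half of the measure. Conjugate $\Gamma_i$ so that the image of $Z$ stays at bounded distance from the first of them.
\end{proof}

\subsection{The flux argument}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix either orientation of $\Sp^n$, and hence of the $M_i$. Suppose that \eqref{eq:equal} fails for infinitely many $i$. By \eqref{eq:Aubin}, either some smooth form has $J<Y_0$, or there is a minimizer with $J=Y_0$. The differential of a minimizer is continuous by \cite[Appendix~A]{WZ26c}. In both cases we obtain forms $B_i$ as in Lemma~\ref{lem:conc}, and we assume the conclusion of that lemma.

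\emph{Step 1: the energy far from the concentration point.} Let $W\ge1$ be a large constant, to be fixed below, and put
\[
\chi=\min\{1,(\tau\circ\iota-1)^+/W\},\qquad\hat B_i=(B_i)_\chi .
\]
The form $\hat B_i$ is supported in $\Omega_1$, and we regard it as a form both on $\Sp^n$ and on $M_i$. Let $t=W+C_0$ and
\[
T_i=\norm{B_i}_{L^q(\rho<t)},\qquad\hat T_i=\norm{\hat B_i}_{L^q(\Omega\setminus\Omega_t)} .
\]
Then $T_i\to0$ by Lemma~\ref{lem:conc}. If $C_0$ is large enough, \eqref{eq:pot} and Lemma~\ref{lem:trans} give
\begin{equation}\label{eq:cut}
\hat T_i\le(1+C/W)T_i,\qquad\norm{\hat B_i-B_i}_{L^q(M_i)}\le CT_i,\qquad\abs{\cH(\hat B_i)-\cH(B_i)}\le CT_i^2,
\end{equation}
where $\cH(\hat B_i)$ is computed on $\Sp^n$, and $C$ and $C_0$ do not depend on $W$. Since $\norm{\hat B_i}_q^q=1+\hat T_i^q-T_i^q$ and $Y_0\cH(B_i)\ge1$, we obtain
\[
0\le\cD(\hat B_i)\le\tfrac2q(\hat T_i^q-T_i^q)+CT_i^2 .
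\]
As $q<2$, it follows for large $i$ that
\begin{equation}\label{eq:def}
T_i^q\le2\hat T_i^q,\qquad\cD(\hat B_i)\le CW^{-1}T_i^q .
\end{equation}
Let $U_i=\lambda_iU_{z_i,\Xi_i}$ be the bubble given by Proposition~\ref{prop:stab} for $\hat B_i$, and let $\beta_i=\hat B_i-U_i$. By \eqref{eq:m} and \eqref{eq:def},
\[
T_i^q\le C\int_{\Omega\setminus\Omega_t}\abs{U_i}^q+CW^{-1}T_i^q .
\]
We now fix $W$ so large that the last term can be absorbed.

Pass to a subsequence with $(z_i,\Xi_i)\to(z,\Xi)$. By \eqref{eq:m}, $\norm{\beta_i}_q\to0$. If $\abs z=1$, then $\abs{U_i}^q$ concentrates at $z$, and Lemma~\ref{lem:conc} forces $z\in\Omega$. So in all cases the sets $\Omega\setminus\Omega_t$ stay away from $z$, and $\abs{U_i}\le C\lambda_i$ on them by \eqref{eq:length}. From now on lengths are taken in the round metric, and constants may depend on the sequence. Lemma~\ref{lem:tail} and \eqref{eq:def} yield
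\begin{equation}\label{eq:key}
T_i^q+\int_{\Sp^n}\fm(U_i,\beta_i)\le C\lambda_i^qs_i .
\end{equation}

\emph{Step 2: the flux.} By Lemma~\ref{lem:discs} and \eqref{eq:flux}, there is $a$ with $z\notin E_a$ and $\int U_{z,\Xi}\w\sigma_a\ne0$. The form $\sigma_a$ descends to a smooth closed form $\bar\sigma_i$ on $M_i$, supported in the image of $P_a$, and $\norm{\bar\sigma_i}_p^p\le CV_i$. Let $\hat\sigma_i$ be its lift to $\Omega_1$, extended by zero to $\Sp^n$. Then $\norm{\hat\sigma_i}_p^p\le CV_i$ as well.

By Lemma~\ref{lem:group}(2), $\hat\sigma_i=\sigma_a$ on any given compact subset of $\Omega$ for large $i$. In particular the supports of the $\hat\sigma_i$ stay away from $z$, and $\abs{U_i}\le C\lambda_i$ on them. By Lemma~\ref{lem:tail}, all $\abs{\hat\sigma_i}$ are bounded by one integrable function. Dominated convergence gives
\begin{equation}\label{eq:nonzero}
\lambda_i^{-1}\int U_i\w\hat\sigma_i\longrightarrow\int U_{z,\Xi}\w\sigma_a\ne0 .
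\end{equation}

On the other hand, $U_i=\hat B_i-\beta_i$, and $s_i^{1/q}V_i^{1/p}\to0$ by \eqref{eq:hyp}, since $q/p=k/(k+1)$. Because $B_i$ is exact, $\int_{M_i}B_i\w\bar\sigma_i=0$. Thus \eqref{eq:cut} and \eqref{eq:key} give
\[
\Big\lvert\int\hat B_i\w\hat\sigma_i\Big\rvert=\Big\lvert\int_{M_i}(\hat B_i-B_i)\w\bar\sigma_i\Big\rvert\le C\lambda_is_i^{1/q}V_i^{1/p}=o(\lambda_i).
\]
By \eqref{eq:key} and H\"older's inequality, the integral of $\abs{\beta_i}\abs{\hat\sigma_i}$ over $\{\abs{\beta_i}\ge\abs{U_i}\}$ satisfies the same bound. On the rest of $\operatorname{supp}\hat\sigma_i$ we have $\abs{\beta_i}/\lambda_i\le C$, and the integral of $\abs{\beta_i/\lambda_i}^2$ over this set is at most $C\lambda_i^{-q}\int\fm(U_i,\beta_i)\to0$. By dominated convergence, this set also contributes $o(\lambda_i)$. Hence $\int U_i\w\hat\sigma_i=o(\lambda_i)$, which contradicts \eqref{eq:nonzero}.
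\end{proof}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:4}

The notation of this section is independent of that of Section~\ref{sec:3}. We write $\Hy=\Hy^{k+1}$. Fix a small $\epsilon>0$, and put
\[
b=\lceil3k/\epsilon\rceil,\qquad K=(k+1)b+1,\qquad\eta=\epsilon/(b+2).
\]

\subsection{Walls}
Let $F=\mathbb Q(\sqrt2)$ and $\mathcal O=\mathbb Z[\sqrt2]$. We realize $\Hy$ by means of the form
\[
\la x,y\ra=-\sqrt2\,x_0y_0+x_1y_1+\dots+x_{k+1}y_{k+1},
\]
whose Galois conjugate is positive definite. Let $G$ be the identity component of its orthogonal group. For a positive multiple $N$ of $3$, the group $\Lambda(N)$ of matrices in $G$ with entries in $\mathcal O$ which are congruent to $1$ modulo $N$ is a torsion-free cocompact lattice. By the theorem of Burger and Sarnak \cite{BS91}, $\lambda_1(\Lambda(N)\backslash\Hy)$ has a positive lower bound independent of $N$.

We repeatedly use that a nonzero $\alpha\in N\mathcal O$ and its conjugate satisfy $\abs{\alpha\bar\alpha}\ge N^2$. Applied to $\tr\gamma-(k+2)$, this shows that nontrivial elements of $\Lambda(N)$ have translation length at least $2\log N-C$. In particular $s(\Lambda(N)\backslash\Hy)\to0$.

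Let $\cW=\Lambda(3)e_1$. We identify a unit vector $v$ with the cooriented hyperplane $v^\perp\cap\Hy$, and call it a \emph{wall}. If $v\ne v'$ lie in $\cW$, then $\la v,v'\ra-1\in3\mathcal O$ has conjugate in $[-2,0)$. So $\abs{\la v,v'\ra}\ge\frac72$, and the two walls are at distance greater than $1$.

Call a geodesic segment \emph{rich} for a family of walls if it crosses $K$ of them transversally in its interior, and any $k+2$ of these $K$ vectors are linearly independent.

\begin{lemma}\label{lem:colors}
There are $R>0$ and $h_1,\dots,h_m\in G(F)$ such that every segment of length $R$ is rich for $\cW_c=h_c^{-1}\cW$ for all but at most $\eta m$ indices $c$.
\end{lemma}
\begin{proof}
Suppose that a nonempty open set of rays from some point crosses $j$ given walls of $\cW$ in general position. The light cone contains no open piece of a linear hyperplane. So one of these rays has an endpoint $\xi$ outside all proper subspaces spanned by the $j$ vectors. Walls of $\cW$ accumulate projectively at $\xi$. A smaller open set of rays therefore crosses $j+1$ walls in general position. By induction, rich segments exist.

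Richness is an open condition and the geodesic flow is ergodic. Hence, for large $R$, there is a continuous $\varphi:\Lambda(3)\backslash G\to[0,1]$ with mean greater than $1-\eta$ which is supported on frames whose forward segment of length $R$ is rich for $\cW$. The Hecke averages $\frac1m\sum_c\varphi(h_cg)$, where $h_c$ runs over $\Lambda(3)\backslash\Lambda(3)h\Lambda(3)$ with $h\in G(F)$, converge pointwise to the mean of $\varphi$ as the degree $m$ tends to infinity \cite{EO06}. They are equicontinuous, as Hecke operators commute with right translations. So the convergence is uniform in $g$, which proves the lemma.
\end{proof}

We call the indices $c$ \emph{colors}. Choose an integer $D$ with $D\cW_c\subset\mathcal O^{k+2}$ for all $c$. Choose $N_0$ so that $\Lambda_0=\Lambda(N_0)$ preserves every $\cW_c$ and $\Sigma_0=\Lambda_0\backslash\Hy$ has $s(\Sigma_0)\le s_*$. Let $N$ be a large multiple of $N_0$, and set
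\[
\Delta=\tfrac12\log N,\qquad L=\Delta/\epsilon .
\]
Constants $C$ may depend on everything chosen before $N$, but \emph{the constants implied by $O(\cdot)$ depend only on $k$}. For large $N$ we have
\[
\Delta^C\,[\Lambda_0:\Lambda(N)]\le e^{O(\epsilon L)} .
\]

The \emph{label} of $v\in\cW_c$ is the pair $(c,Dv\bmod N)$. Labels are invariant under $\Lambda(N)$.

\begin{lemma}\label{lem:labels}
Let $(v,u)$ and $(v',u')$ be two pairs of walls of one color, each pair at distance at most $3\Delta$. If $v,v'$ have the same label and $u,u'$ have the same label, then $\la v,u\ra=\la v',u'\ra$. Distinct walls of one color at distance at most $3\Delta$ have distinct labels.
\end{lemma}
\begin{proof}
The number $\alpha=D^2(\la v,u\ra-\la v',u'\ra)$ lies in $N\mathcal O$. It satisfies $\abs\alpha\le2D^2N^{3/2}$ and $\abs{\bar\alpha}\le2D^2$, so it vanishes for large $N$. For the second statement take $v'=u'=v$.
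\end{proof}

\subsection{The random cover}
Choose a prime $P$ with $e^{kL}\le P^{3m}\le2^{3m}e^{kL}$. To each label assign an independent uniformly distributed element of $\mathsf G={\rm SL}_2(\mathbb F_P)$. A path in $\Hy$ transverse to the walls spells a word $w_c$ for each color: its letters are the labels of the walls of color $c$ crossed, with exponents $\pm1$ given by the coorientation. Since these walls are disjoint, the value of $w_c$ in $\mathsf G$ depends only on the endpoints. Paths from a base point $x$ to $\gamma x$ thus define a homomorphism
\[
\varrho:\Lambda(N)\to\mathsf G^m .
\]
Let $\Sigma$ be the associated principal $\mathsf G^m$-bundle over $\Sigma'=\Lambda(N)\backslash\Hy$. Its components are isometric to $\ker\varrho\backslash\Hy$, and
\begin{equation}\label{eq:vol}
\Vol(\Sigma)\le e^{kL+O(\epsilon L)} .
\end{equation}

\begin{lemma}\label{lem:words}
Let $w$ be a word of length at most $l$ in independent uniform elements of $\mathsf G$.
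\begin{enumerate}
\item If some letter occurs exactly once, then $w$ is uniformly distributed.
\item If $w$ is nontrivial in the free group, then $\mathbb P(w=\pm1)\le Cl/P$.
\item If $w=xuxu'$ and $x$ does not occur in $u,u'$, then $\mathbb P(w=1)\le Cl/P^2$.
\item If $w=xux^{-1}u'$ and $x$ does not occur in $u,u'$, then $\mathbb P(w=1,\ u\ne\pm1)\le C/P^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. For (2), replace each letter by a product of an upper, a lower and an upper unipotent matrix with independent uniform entries. This changes probabilities by at most $Cl/P$. The lower left entry of $w$ becomes a polynomial of degree at most $3l$. If this polynomial were zero, then by Zariski density and conjugation invariance $w$ would take only central values over every field of characteristic $P$. This is impossible, since ${\rm SL}_2(\mathbb F_P(t))$ contains nonabelian free groups. Now apply the Schwartz--Zippel lemma.

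In (3) the equation is $(xu)^2=u'^{-1}u$. If $z^2=y$, then $(\tr z)z=y+1$ and $(\tr z)^2=\tr y+2$. So $y\ne-1$ has at most two square roots, and $-1$ has at most $CP^2$. By (2), $\mathbb P(u'^{-1}u=-1)\le Cl/P$. This proves (3). Finally, (4) holds because noncentral elements have centralizers of order at most $2P$.
\end{proof}

\subsection{Counting segments}
Fix a bounded fundamental set $\mathcal F$ for $\Lambda_0$. For a unit speed geodesic $\alpha$, define $\lambda_t\in\Lambda_0$ by $\alpha(t)\in\lambda_t\mathcal F$. The \emph{shape} of $\alpha|_{[s,t]}$ is $\lambda_s^{-1}\lambda_t$. Segments of length at most $\ell$ have at most $Ce^{k\ell}$ shapes. By convexity, the shape determines the segment $\lambda_s^{-1}\alpha|_{[s,t]}$ up to a bounded distance. In particular, the walls crossed by it belong to a set of at most $C(\ell+1)$ walls determined by the shape.

Consider a segment $\alpha$ cut into at most $b$ half-open \emph{blocks} of equal length in $[\Delta/2,\Delta]$. By Lemma~\ref{lem:labels}, a label occurs at most once in each block. A time $t$ is \emph{interior} if $[t,t+R]$ lies in one block $B$. Such a time is \emph{tied} to a block $B'\ne B$ if $\alpha|_{[t,t+R]}$ crosses $k+2$ linearly independent walls of one color whose labels all occur in $B'$. Let $\mu(t)$ be one plus the number of blocks to which $t$ is tied, with $\mu(t)=1$ if $t$ is not interior. Put
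\[
\cE(\alpha)=\int\frac{\rd t}{\mu(t)} .
\]
Since $K>(k+1)b$, the following holds.
\begin{itemize}
\item[$(*)$] If $t$ is interior and $\alpha|_{[t,t+R]}$ is rich for $\cW_c$, then this segment crosses a wall of color $c$ whose label occurs only in the block of $t$ and in blocks to which $t$ is tied.
\end{itemize}

\begin{lemma}\label{lem:count}
The segments $\alpha$ with $\cE(\alpha)\le E$ have at most $\Delta^Ce^{kE}$ shapes.
\end{lemma}
\begin{proof}
If the blocks are ordered at random, then $t$ is tied to no earlier block with probability $1/\mu(t)$. So for some order, the set of such times has measure at most $E$. We specify this order, and then the shapes of the blocks one after another.

Suppose that $s<t$ lie in $B$ and are both tied to an earlier block $B'$ through the color $c$, by walls $(v_j)$ and $(u_j)$ respectively. The bases $(\lambda_s^{-1}v_j)$ and $(\lambda_t^{-1}u_j)$ belong to a fixed finite set. By Lemma~\ref{lem:labels}, the matrix $(\la v_j,u_{j'}\ra)$ equals the corresponding matrix for walls crossed in $B'$. Given the shape of $B'$, it has at most $\Delta^C$ possible values. The two bases and this matrix determine $\lambda_s^{-1}\lambda_t$.

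Therefore the shape of any subinterval of the convex hull of the times in $B$ tied to $B'$ through $c$ has at most $\Delta^C$ possibilities. Cut $B$ at the endpoints of these convex hulls, for all earlier $B'$ and all $c$. This gives a bounded number of intervals. Those which lie in none of the hulls have total length at most $E$, summed over all blocks. We specify their lengths, rounded to integers, and then their shapes, in at most $\Delta^Ce^{kE}$ ways.
\end{proof}

\begin{lemma}\label{lem:event}
With probability tending to $1$ as $N\to\infty$, the following holds for every segment $\alpha$ as above. The number of colors $c$ for which some subword of $w_c(\alpha)$ is nontrivial in the free group but has value $\pm1$ is at most
\[
m\big(3\cE(\alpha)/L+O(\epsilon)\big).
\]
\end{lemma}
\begin{proof}
Fix an integer $0\le E\le b\Delta+1$. For segments with $\cE\le E$, the shape and the coset $\Lambda(N)\lambda_0$ have at most $e^{kE+O(\epsilon L)}$ values. Given these, each color has at most $\Delta^C$ possible subwords, since a subword is determined by its first and last crossing. By Lemma~\ref{lem:words}(2), the probability that some such segment has at least $j$ colors of the stated kind is at most $e^{kE+O(\epsilon L)}P^{-j}$. Since $P\ge e^{kL/(3m)}$, the lemma follows on summing over $E$.
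\end{proof}

\begin{proposition}\label{prop:decay}
With probability tending to $1$, we have $s(\ker\varrho\backslash\Hy)\le e^{-kL+O(\epsilon L)}$.
\end{proposition}
\begin{proof}
For an integer $\ell\le2kL+1$, let $\mathcal N_\ell$ be the number of nontrivial conjugacy classes of $\Lambda(N)$ which lie in $\ker\varrho$ and have translation length in $(\ell-1,\ell]$. Let $\mathcal G$ be the event in Lemma~\ref{lem:event}. We write $\preceq$ for an inequality up to a factor $e^{O(\epsilon L)}$, and claim that
\begin{equation}\label{eq:mean}
\mathbb E(1_{\mathcal G}\,\mathcal N_\ell)\preceq e^{k(\ell-L)}+e^{k(\ell-L)/3}.
\end{equation}

Represent each class by one period $\alpha$ of its closed geodesic in $\Sigma'$, cut into at most $b$ blocks. The class is determined by the shape of $\alpha$ and the coset $\Lambda(N)\lambda_0$. So the number of classes with $\cE(\alpha)\le E$ is $\preceq e^{kE}$.

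For each $\alpha$ we shall select at most two interior times. Call a color \emph{good} if every block crosses a wall of this color, and the segments of length $R$ at the selected times are rich for it. At least $(1-\epsilon)m$ colors are good. For a good color, consecutive crossings are at most $2\Delta$ apart. By Lemma~\ref{lem:labels}, $w_c(\alpha)$ is then nonempty and cyclically reduced. Let $\mu_0$ be the minimum of $\mu$ over the interior times. Recall that different colors are independent.

\emph{Case $\mu_0=1$.} Select a time with $\mu=1$. By $(*)$, each good color has a letter occurring exactly once. So the class lies in $\ker\varrho$ with probability $\preceq e^{-kL}$. There are $\preceq e^{k\ell}$ such classes.

\emph{Case $\mu_0\ge3$.} There are $\preceq e^{k\ell/3}$ such classes. By Lemma~\ref{lem:words}(2), each has probability $\preceq e^{-kL/3}$.

\emph{Case $\mu_0=2$.} There are $\preceq e^{k\ell/2}$ such classes. Select a time with $\mu=2$, lying in $B$ and tied to $B'$, such that the cyclic distance between $B$ and $B'$ is minimal. Let $\alpha'$ be a shortest arc of consecutive blocks containing $B$ and $B'$. Its length $\ell'$ is at most $\ell/2+\Delta$. For each good color, $(*)$ gives a letter $x$ which occurs once in $B$, at most once in $B'$, and nowhere else. Call the color \emph{degenerate} if $x$ occurs twice with opposite exponents and the subword $u_c$ of $w_c(\alpha')$ between these occurrences has value $\pm1$. The word $u_c$ is nontrivial in the free group. By Lemma~\ref{lem:words},
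\begin{equation}\label{eq:two}
\mathbb P(w_c=1)\le\Delta^CP^{-1},\qquad\mathbb P(w_c=1,\ c\text{ not degenerate})\le\Delta^CP^{-2}.
\end{equation}

Suppose first that some interior time of $\alpha'$ strictly between $B$ and $B'$ is tied to no block of $\alpha'$. Select this time too. By $(*)$ each $u_c$ is uniformly distributed, so $\mathbb P(w_c=1)\le\Delta^CP^{-2}$. These classes contribute $\preceq e^{k\ell/2-2kL/3}\le e^{k(\ell-L)/2}$.

Otherwise, every interior time of $\alpha'$ strictly between $B$ and $B'$ is tied to a block of $\alpha'$. By the minimal choice of $B$ and $B'$, each such time has $\mu\ge3$ in $\alpha$. Thus
\[
\cE(\alpha')\le\frac{\ell'}2+O(\epsilon L),\qquad\cE(\alpha)\le\frac\ell2-\frac{\ell'}6+O(\epsilon L).
\]
On $\mathcal G$, at most $m\big(\frac{3\ell'}{2L}+O(\epsilon)\big)$ colors are degenerate. Sum \eqref{eq:two} over the possible sets of degenerate colors. The probability that $\mathcal G$ holds and the class lies in $\ker\varrho$ is then $\preceq e^{-2kL/3+k\ell'/2}$. For each value of $\lfloor\ell'\rfloor$, the contribution is
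\[
\preceq e^{k(\ell/2+\ell'/3-2L/3)}\preceq e^{2k(\ell-L)/3}.
\]
This proves \eqref{eq:mean}.

By Markov's inequality, with probability tending to $1$ we have $\mathcal N_\ell\preceq e^{k(\ell-L)}+e^{k(\ell-L)/3}$ for all $\ell\le2kL+1$. If $\mathcal N_\ell\ne0$, this forces $\ell\ge L-O(\epsilon L)$. Hence $\mathcal N_\ell\preceq e^{k(\ell-L)}$ in all cases.

Finally, let $x\in\Hy$. An element of translation length $\ell\ge1$ moves a point at distance $r$ from its axis by at least $\ell+2r-C$. Modulo this element, at most $C\ell e^{kr}$ points of $\Lambda(N)x$ lie within distance $r$ of the axis. So its conjugacy class contributes at most $C\ell e^{-(k+\frac12)\ell}$ to the series defining $s$. All elements with $d(x,\gamma x)>2kL$ together contribute at most $Ce^{-kL}$. Therefore
\[
s(\ker\varrho\backslash\Hy)\le C\sum_{\ell\le2kL+1}\ell\,\mathcal N_\ell\,e^{-(k+\frac12)\ell}+Ce^{-kL}\preceq e^{-kL}.\qedhere
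\]
\end{proof}

\subsection{The spectral gap}

\begin{lemma}\label{lem:once}
There is $\kappa\in(0,1)$ with the following property. Fix $C_1$, and let $N$ be large and $\ell\le C_1\Delta$. For each color $c$ and each $x\in\Hy$ on no wall, there are at most $\Delta^Ce^{(k-\kappa)\ell}$ elements $\gamma\in\Lambda(N)$ with $d(x,\gamma x)\le\ell$ for which no letter of $w_c([x,\gamma x])$ occurs exactly once. Here $C$ may depend on $C_1$, but $\kappa$ does not.
\end{lemma}
\begin{proof}
Modulo $\Lambda_0$, the walls of color $c$ have finitely many complementary regions. The stabilizer of a region acts cocompactly on its closure, so it is convex cocompact of infinite covolume. Its critical exponent is less than $k$ by \cite{Sul84}. Thus, for some $\kappa'\in(0,1)$, the segments of length at most $r$ which cross no wall of color $c$ have at most $Ce^{(k-\kappa')r}$ shapes.

Let $\gamma\ne1$, and cut $[x,\gamma x]$ into blocks of equal length $\delta\in[\Delta/2,\Delta]$. There are at most $2C_1$ blocks, and we may fix their number and the integer part of $\delta$. Call a block \emph{poor} if its middle third crosses fewer than three walls of color $c$. It then contains an open segment of length $\delta/9$ without such crossings, so it has at most $\Delta^Ce^{k\delta-\kappa'\delta/9}$ shapes. In any other block, the middle third has three labels of color $c$, and each recurs outside the block. Either two of them occur before the block, or two occur after it. Call the block \emph{forward} or \emph{backward} accordingly. One of the three types includes at least a third of the blocks. Replacing $\gamma$ by $\gamma^{-1}$ exchanges the last two types, so we may assume that this type is poor or forward.

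We specify the shapes of the blocks in their natural order. At a forward block, the preceding part of the segment is known up to a bounded distance. So the two repeated labels have at most $\Delta^C$ values, and by Lemma~\ref{lem:labels} they determine the two walls. A geodesic crossing two hyperplanes at distance at least $1$ passes, between the crossings, within a bounded distance of the midpoint of their common perpendicular. Thus a point of the middle third is known up to a bounded distance, and the block has at most $\Delta^Ce^{2k\delta/3}$ shapes. Any block has at most $Ce^{k\delta}$ shapes. The lemma follows with $\kappa=\kappa'/27$.
\end{proof}

\begin{proposition}\label{prop:gap}
With probability tending to $1$, the manifold $\Sigma$ is connected and $\lambda_1(\Sigma)\ge c_0$, where $c_0>0$ is independent of $N$.
\end{proposition}
\begin{proof}
Let $\mathcal L_c\subset L^2(\Sigma)$ consist of the functions whose average over the $c$-th factor of $\mathsf G^m$ vanishes. Every eigenvalue of $\Sigma$ on the orthogonal complement of $L^2(\Sigma')$ occurs in some $\mathcal L_c$. As $\Sigma'$ has a uniform gap, it suffices to bound the spectrum on $\mathcal L_c$ away from zero.

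Let $r=10kL/\kappa$, and let $\mathcal K$ be the operator which averages over balls of radius $r$ in $\Hy$. The intersection of two such balls with centers at distance $d$ lies in a ball of radius $r-d/2+C$. So the kernel $\mathcal K_2(d)$ of $\mathcal K^2$ is at most $Ce^{-kr-kd/2}$, and it vanishes for $d>2r$. Let $\psi_c$ be the character of $\ell^2_0(\mathsf G)\otimes\ell^2(\mathsf G^{m-1})$, where the functions of mean zero are in the $c$-th factor. Then
\[
\tr(\mathcal K^2|_{\mathcal L_c})=\int_{\Sigma'}\sum_{\gamma\in\Lambda(N)}\mathcal K_2(d(x,\gamma x))\,\psi_c(\varrho(\gamma))\,\rd x .
\]
We have $\abs{\psi_c}\le\abs{\mathsf G}^m$, and $\mathbb E\,\psi_c(\varrho(\gamma))=0$ whenever some letter of $w_c([x,\gamma x])$ occurs exactly once. Lemma~\ref{lem:once} and \eqref{eq:vol} give, for small $\epsilon$,
\[
\mathbb E\tr(\mathcal K^2|_{\mathcal L_c})\le\Delta^C\Vol(\Sigma)\,e^{-2\kappa r}\le e^{-3\kappa r/2}.
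\]
So with probability tending to $1$, all these traces are less than $e^{-\kappa r}$.

On a Laplace eigenfunction with eigenvalue $t(k-t)$, $0\le t\le k/2$, the operator $\mathcal K$ acts by the mean of the spherical function over a ball of radius $r$. This mean is at least $e^{-tr}$. Hence any such eigenvalue on $\mathcal L_c$ has $t>\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For each large multiple $N$ of $N_0$, choose $\varrho$ satisfying the conclusions of Propositions~\ref{prop:decay} and~\ref{prop:gap}. We obtain connected covers $\Sigma\to\Sigma_0$ with a uniform spectral gap and with volume tending to infinity. By \eqref{eq:vol},
\[
s(\Sigma)\Vol(\Sigma)^\theta\le e^{-(1-\theta)kL+O(\epsilon L)}\le1,
\]
provided that $\epsilon$ was chosen small in terms of $k$ and $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
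Let $s_*$ be given by Theorem~\ref{thm:2}, and apply Theorem~\ref{thm:3} with $\frac k{k+1}<\theta<1$. The resulting covers satisfy \eqref{eq:hyp}, so the manifolds $M_i$ satisfy \eqref{eq:equal}. Their first Betti numbers are at least those of their incidence graphs, which tend to infinity. Thus infinitely many homeomorphism types occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By H\"older's inequality, a first positive eigenform for $\tilde g$ has $J\le\lambda_1^+(\tilde g)\Vol(\tilde g)^{1/n}$, and $J>Y_0$ by \eqref{eq:equal}. The bound is optimal because $\Yc(M,[g])$ is the infimum of $\lambda_1^+\Vol^{1/n}$ over $[g]$; see \cite{WZ26a}. In (2), the minimizers exist by \cite[Theorem~1.3]{WZ26c}. Normalize them by $\norm{\rd\alpha_j}_q=1$. A strong limit $B$ would be exact, with $\norm B_q=1$ and $Y_0\cH(B)\ge1$. This contradicts \eqref{eq:equal}.
\end{proof}

\begin{remark}\label{rem:7}
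For $n=7$ there are explicit examples which do not use Section~\ref{sec:4}. If $\Sigma$ has systole $2R\ge4$, then the points of an orbit at distance between $\ell$ and $\ell+1$ from $x$ have angular separation at least $ce^{R-\ell}$. So there are at most $Ce^{k(\ell-R)}$ of them, and $s(\Sigma)\le Ce^{-(k+1)R}$. Take the principal congruence subgroups of level $3^i$ in the spin group of $x_0^2-\sqrt2(x_1^2+\dots+x_4^2)$, starting from a large level. They have a uniform spectral gap \cite{BS91}, and $2R\ge\frac25\log\Vol-C$ by \cite{Mur19}. Hence $s\le C\Vol^{-4/5}$, and \eqref{eq:hyp} holds because $\frac45>\frac34$.
\end{remark}

\appendix
\section{Stability of the sharp curl--Sobolev inequality}\label{app}

We prove Proposition~\ref{prop:stab}. Let $\xi$ be a positive Killing form with $\abs\xi=1$, and put $U_0=*\xi$. Let $\mathsf E_l^\pm$, $l\ge0$, be the eigenspaces of $\curl$ with eigenvalues $\pm(k+1+l)$. They span the coexact $k$-forms on $\Sp^n$ \cite{Bar19}, and $\mathsf E_0^+$ is the space of positive Killing forms.

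By \eqref{eq:length}, the map $(z,\Xi)\mapsto U_{z,\Xi}$, with $\Xi$ nonzero and self-dual, is an immersion at $z=0$. So the bubbles near $U_0$ form a manifold whose tangent space $\mathcal T$ at $U_0$ contains $U_0$ and has dimension $\dim\mathsf E_0^++n+1$.

\begin{lemma}\label{lem:nondeg}
If $\beta\in L^2(\Sp^n)$ is exact, nonzero and orthogonal to $\mathcal T$, then
\[
Q(\beta):=\int\Big(\abs\beta^2-\frac1{k+1}\la\beta,U_0\ra^2\Big)-(k+1)\cH(\beta)>0 .
\]
\end{lemma}
\begin{proof}
On smooth exact forms orthogonal to $U_0$, the form $Q$ is a positive multiple of the second variation of $\cD$ at $U_0$. So it is nonnegative there, and it vanishes on $\mathcal T\cap U_0^\perp$.

Let $\curl b=\lambda b$ with $\lambda\ne0$, and put $u=\la b,\xi\ra$. We have $\nabla_X\xi=X\lrcorner*\xi$ \cite[Section~2]{WZ26b}, and hence $\la\nabla b,\nabla\xi\ra=\la\rd b,*\xi\ra=\lambda u$. The Weitzenb\"ock formula gives $\nabla^*\nabla b=(\lambda^2-k(k+1))b$ and $\nabla^*\nabla\xi=(k+1)\xi$. Therefore
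\[
\nabla^*\nabla u=\big((\lambda-1)^2-k^2\big)u .
\]
Thus $b\mapsto\la b,\xi\ra$ maps $\mathsf F_l=\mathsf E_l^+\oplus\mathsf E_{l-2}^-$ into the spherical harmonics of degree $l$, where the second summand is omitted for $l<2$. Writing $*\beta=\sum b_l$ with $b_l\in\mathsf F_l$, we get $Q(\beta)=\sum Q(*b_l)$.

For $l\ge2$,
\[
Q(*b_l)\ge\Big(\frac2{k+3}-\frac1{k+1}\Big)\norm{b_l}_2^2,
\]
and the coefficient is positive since $k>1$. For $l=1$,
\[
Q(*b_1)=\frac1{k+2}\norm{b_1}_2^2-\frac1{k+1}\norm{\la b_1,\xi\ra}_2^2 .
\]
The null space of this nonnegative form injects into the spherical harmonics of degree one. So the null space of $Q$ on $U_0^\perp$ has dimension at most $(\dim\mathsf E_0^+-1)+(n+1)$. It therefore equals $\mathcal T\cap U_0^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Suppose that $\frac12\le\norm{B_i}_q\le2$ and $\int\fm(U,B_i-U)>i\,\cD(B_i)$ for every bubble $U$. Then $\cD(B_i)\to0$. Both sides are homogeneous and conformally invariant.

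\emph{Step 1: convergence to a bubble.} Normalize $\norm{B_i}_q=1$. By Hersch's lemma, we may assume that the measures $\abs{B_i}^q$ have center of mass $0\in\R^{n+1}$. Let $B$ be a weak limit of the $B_i$. By the concentration--compactness analysis in \cite[Section~4]{WZ26c}, the atoms of the limit measure have masses $\mu_j$ satisfying
\[
\norm B_q^q+\sum\mu_j\le1,\qquad1\le Y_0\cH(B)+\sum\mu_j^{2/q}\le\norm B_q^2+\sum\mu_j^{2/q}.
\]
So one of the numbers $\norm B_q^q,\mu_j$ equals $1$. The condition on the center of mass excludes a single atom. Hence $B_i\to B$ strongly, and $B$ is a bubble. After a fixed conformal map and a fixed scaling, $B_i\to U_0$ in $L^q$.

\emph{Step 2: expansion.} By the inverse function theorem, there are bubbles $U_i$, converging smoothly to $U_0$, such that $\beta_i=B_i-U_i$ is orthogonal to $\mathcal T$. Put
\[
\epsilon_i^2=\frac2q\int\Big(\abs{U_i+\beta_i}^q-\abs{U_i}^q-q\abs{U_i}^{q-2}\la U_i,\beta_i\ra\Big).
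\]
For $1<q<2$ the integrand is comparable to $\fm(U_i,\beta_i)$. So $0<\epsilon_i\to0$ and $\cD(B_i)=o(\epsilon_i^2)$. The function $t\mapsto t^{2/q}$ is convex, and $\cD$ vanishes at $U_i$ together with its first variation. Therefore
\[
\cD(B_i)\ge\norm{U_i}_q^{2-q}\epsilon_i^2-Y_0\cH(\beta_i).
\]
Since $\norm{U_i}_q^{2-q}\to\omega_n^{1/n}$, we obtain
\begin{equation}\label{eq:liminf}
\liminf_i\,(k+1)\cH(\beta_i/\epsilon_i)\ge1 .
\end{equation}

\emph{Step 3: passage to the limit.} The part of $\beta_i/\epsilon_i$ where $\abs{\beta_i}>1$ has $L^q$ norm at most $C\epsilon_i^{2/q-1}\to0$. The remaining part is bounded in $L^2$, and along a subsequence it converges weakly to a form $\beta$. This form is exact and orthogonal to $\mathcal T$. With $G$ the Green operator of $\Sp^n$, the formula $\cH(B)=\int\rd^*GB\w B$ extends $\cH$ to a quadratic form which is bounded on all of $L^q$ and weakly sequentially continuous on $L^2$. So \eqref{eq:liminf} gives $(k+1)\cH(\beta)\ge1$.

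The sets $\{\abs{\beta_i}>\epsilon_i^{1/2}\}$ have measure tending to zero. Taylor's formula on their complements and weak lower semicontinuity give
\[
\int\Big(\abs\beta^2-(2-q)\la\beta,U_0\ra^2\Big)\le1 .
\]
As $2-q=\frac1{k+1}$, we have $\beta\ne0$ and $Q(\beta)\le0$. This contradicts Lemma~\ref{lem:nondeg}.
\end{proof}

\begin{thebibliography}{GHSSV09}

\bibitem[Aub76]{Aub76} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, \emph{J. Math. Pures Appl.} 55 (1976), 269--296.

\bibitem[B\"ar19]{Bar19} C. B\"ar, The curl operator on odd-dimensional manifolds, \emph{J. Math. Phys.} 60 (2019), 031501.

\bibitem[BE91]{BE91} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem[BrS87]{BrS87} A. Broder and E. Shamir, On the second eigenvalue of random regular graphs, \emph{28th Annual Symposium on Foundations of Computer Science} (1987), 286--294.

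\bibitem[BS91]{BS91} M. Burger and P. Sarnak, Ramanujan duals II, \emph{Invent. Math.} 106 (1991), 1--11.

\bibitem[Bus82]{Bus82} P. Buser, A note on the isoperimetric constant, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 213--230.

\bibitem[EGP23]{EGP23} A. Enciso, W. Gerner and D. Peralta-Salas, Optimal metrics for the first curl eigenvalue on 3-manifolds, arXiv:2305.06681.

\bibitem[EO06]{EO06} A. Eskin and H. Oh, Ergodic theoretic proof of equidistribution of Hecke points, \emph{Ergodic Theory Dynam. Systems} 26 (2006), 163--167.

\bibitem[FZ22]{FZ22} A. Figalli and Y. R.-Y. Zhang, Sharp gradient stability for the Sobolev inequality, \emph{Duke Math. J.} 171 (2022), 2407--2459.

\bibitem[GHSSV09]{GHSSV09} A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev and B. Vir\'ag, On the girth of random Cayley graphs, \emph{Random Structures Algorithms} 35 (2009), 100--117.

\bibitem[IL93]{IL93} T. Iwaniec and A. Lutoborski, Integral estimates for null Lagrangians, \emph{Arch. Rational Mech. Anal.} 125 (1993), 25--79.

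\bibitem[ISS99]{ISS99} T. Iwaniec, C. Scott and B. Stroffolini, Nonlinear Hodge theory on manifolds with boundary, \emph{Ann. Mat. Pura Appl.} 177 (1999), 37--115.

\bibitem[Jam07]{Jam07} P. Jammes, Minoration conforme du spectre du laplacien de Hodge--de Rham, \emph{Manuscripta Math.} 123 (2007), 15--23.

\bibitem[Mas88]{Mas88} B. Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem[Mil76]{Mil76} J. Millson, On the first Betti number of a constant negatively curved manifold, \emph{Ann. of Math.} 104 (1976), 235--247.

\bibitem[Mur19]{Mur19} P. G. P. Murillo, Systole of congruence coverings of arithmetic hyperbolic manifolds, \emph{Groups Geom. Dyn.} 13 (2019), 1083--1102.

\bibitem[SX91]{SX91} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, \emph{Duke Math. J.} 64 (1991), 207--227.

\bibitem[Sch84]{Sch84} R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, \emph{J. Differential Geom.} 20 (1984), 479--495.

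\bibitem[SY88]{SY88} R. Schoen and S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, \emph{Invent. Math.} 92 (1988), 47--71.

\bibitem[Sul84]{Sul84} D. Sullivan, Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups, \emph{Acta Math.} 153 (1984), 259--277.

\bibitem[WZ26a]{WZ26a} G. Wang and M. Zhang, On the sharp constants in curl--Sobolev inequalities on $\mathbb S^n$, arXiv:2607.19091.

\bibitem[WZ26b]{WZ26b} G. Wang and M. Zhang, The sharp curl--Sobolev inequality, arXiv:2607.23827.

\bibitem[WZ26c]{WZ26c} G. Wang and M. Zhang, The curl--Yamabe problem, arXiv:2609.13998.

\end{thebibliography}

\end{document}
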